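\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareRobustCommand{\stirling}{\genfrac\{\}{0pt}{}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Moments of primes via a random sieve]{Moments of primes in progressions via a random sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a uniform prime $k$-tuple conjecture, Leung showed that prime counts in the reduced classes to a large modulus have Gaussian moments. We give a short, self-contained proof, in the same range and with a smaller error term. The primes are compared directly with a randomly sifted and thinned sequence, and the off-diagonal terms are bounded by dilating fractions by a prime. The Poissonian moments follow from the same estimates.
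\end{abstract}

\maketitle

\section{Introduction}

By the Siegel--Walfisz theorem, the primes up to $N$ are shared evenly among the reduced classes modulo $q$ when $q$ is at most a power of $\log N$. When $q$ is close to $N$, each class holds few primes, and one asks instead how their weighted count $\psi(N;q,a)$ is distributed as $a$ varies. Hooley \cite{Hoo} predicted that its variance is asymptotic to $N\log q/\varphi(q)$, and Friedlander and Goldston \cite{FG} confirmed this conditionally for large $q$. Higher moments were studied by de la Bret\`eche and Fiorilli \cite{BF} through zeros of $L$-functions, and by Leung \cite{Leu} under the following hypothesis.

\begin{conjecture}[{\cite[Conjecture 1.1]{Leu}}]\label{conj}
There is an absolute constant $0<\delta<1/2$ with the following property. If $\varphi(q)\leq N/\log N$ and $\mathcal D\subseteq[1,N]$ is a set of $k$ multiples of $q$, then
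\[
\sum_{\substack{1\leq n\leq x\\(n,q)=1}}\prod_{d\in\mathcal D}\Lambda(n+d)
=\mathfrak S(\mathcal D;q)\sum_{\substack{1\leq n\leq x\\(n,q)=1}}1+O_{k,\delta}(N^{1-\delta})
\]
for $1\leq x\leq N$. Here, with $\nu_p(\mathcal D)$ the number of classes modulo $p$ that meet $\mathcal D$,
\[
\mathfrak S(\mathcal D;q):=\left(\frac q{\varphi(q)}\right)^{k}\prod_{p\nmid q}\left(1-\frac1p\right)^{-k}\left(1-\frac{\nu_p(\mathcal D)}p\right).
\]
\end{conjecture}

Our purpose is to give a simpler proof of the main theorem of \cite{Leu}, in a slightly sharper form. Put
\[
\rho:=\frac q{\varphi(q)},\qquad \lambda:=\frac N{\varphi(q)\log N},\qquad \sigma:=\left(\frac{N\log q}{\varphi(q)}\right)^{1/2},
\]
and let $\mu_k$ be the $k$-th moment of a standard Gaussian, which is also the number of perfect matchings of $k$ objects.

\begin{theorem}\label{thm:gauss}
Assume Conjecture \ref{conj}, and fix an integer $K\geq0$. If $N$ is large and $N^{1-2\delta/(K+3)}\leq\varphi(q)\leq N/\log N$, then
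\begin{align*}
M_K(N;q)&:=\frac1{\varphi(q)}\sideset{}{^*}\sum_{a\Mod q}\Bigg(\frac1\sigma\sum_{\substack{1\leq n\leq N\\n\equiv a\Mod q}}(\Lambda(n)-\rho)\Bigg)^{K}\\
&\phantom{:}=\mu_K+O_{K,\delta}\left(\lambda^{-1/2}+\frac{(\log\log N)^2}{\log N}\right).
\end{align*}
\end{theorem}

\begin{remark}
Since $\lambda\geq1$, this contains \cite[Theorem 1.1]{Leu}, which has the same hypotheses and the error term
\[
\lambda^{-\frac1{8K}}+\left(\frac N{\varphi(q)}\right)^{\frac K2+1}(\log N)^{K/2}N^{-\delta}+\frac{(\log\log N)^3}{\log N}.
\]
As in \cite{Leu}, the method of moments shows that $(\psi(N;q,a)-N/\varphi(q))/\sigma$ is asymptotically a standard Gaussian when $\varphi(q)=N^{1-o(1)}$ and $\lambda\to\infty$.
\end{remark}

We also recover \cite[Theorem 1.2]{Leu}, the analogue for progressions of a theorem of Gallagher \cite{Gal}.

\begin{theorem}\label{thm:poisson}
Assume Conjecture \ref{conj}, and fix an integer $k\geq1$. If $\lambda\asymp1$, then
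\[
\frac1{\varphi(q)}\sideset{}{^*}\sum_{a\Mod q}\pi(N;q,a)^k=\sum_{j=1}^k\stirling kj\lambda^j+O\left(\frac{\log\log N}{\log N}\right),
\]
where $\stirling kj$ denotes a Stirling number of the second kind.
\end{theorem}

Leung's proof of the Gaussian moments follows Montgomery and Soundararajan \cite{MS}, as does the related work of Kuperberg \cite{Kup}. It starts from the moments of reduced residues, where the difficulty lies in an off-diagonal estimate imported from Montgomery and Vaughan \cite[Lemmas 7 and 8]{MV}. An inclusion--exclusion over set partitions then removes the repeated shifts, giving sums of singular series, and a second expansion puts repeated shifts back, giving moments of primes. The variance rests on a contour integral estimate from \cite{FG}.

We need none of these steps. The two expansions disappear because the moments of the primes agree, monomial by monomial, with those of a random sequence that is first sifted and then thinned by independent coin tosses (Lemma \ref{lem:model}). The off-diagonal estimate is replaced by Lemma \ref{lem:irred}. There we take one large prime $p$ occurring in the denominators, and multiply the fractions concerned by $p$. This shortens the interval by a factor $p$, and $p$ can almost be recovered from the sum of the new fractions, so the Cauchy--Schwarz inequality gives a saving. The variance is computed by elementary means.

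Several ingredients are borrowed. The model is Granville's \cite{Gra}, with the sifted classes chosen at random as in Banks, Ford and Tao \cite{BFT}. Links between such moments and binomial variables appear in \cite{MV,Mon}, and Freiberg \cite{Fre} uses a finite sieve for short intervals in the Poissonian range. Inequality \eqref{eq:MV}, whose short proof we include, is the fundamental lemma of \cite{MV}. Recovering a variable as a divisor of a numerator is a familiar device in counting sums of fractions (see \cite[Section 2.1]{BK}), and so is splitting off a large prime in the study of random multiplicative functions (see \cite{Har}). Lemma \ref{lem:var} is close to the variance computations in \cite{HS,Gor}, and its last step uses a comparison going back to \cite{LR}.

Section \ref{sec:residues} treats reduced residues and is unconditional. Section \ref{sec:model} introduces the model, and Sections \ref{sec:gauss} and \ref{sec:poisson} prove the two theorems.

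\medskip
\noindent\textit{Notation.}
Implied constants may depend on $K,k,\delta$, on the constant $A$ of Section \ref{sec:residues}, and, in Theorem \ref{thm:poisson}, on the bounds for $\lambda$. We write $F\lesssim G$ if $F\ll(\log y)^{O(1)}G$, where $y$ is the sifting limit. A star restricts a sum to reduced classes, $\omega(n)$ counts the primes dividing $n$, and $e(x):=e^{2\pi ix}$. For a random variable, $\|X\|_k:=(\E|X|^k)^{1/k}$. The only arithmetic facts quoted in the proof of Theorem \ref{thm:gauss} are Mertens' theorems and the textbook estimates
\begin{gather*}
\frac q{\varphi(q)}\ll\log\log3q,\qquad \sum_{p\mid q}\frac{\log p}p\ll\log\log3q,\\
\sum_{n\leq x}\frac{\mu^2(n)}{\varphi(n)}=\log x+O(1),\qquad \sum_{n\leq x}\frac{n^2}{\varphi(n)^2}\ll x\qquad(x\geq1).
\end{gather*}

\section{Reduced residues in a short interval}\label{sec:residues}

Let $y\geq3$, and let $Q$ be a product of distinct primes not exceeding $y$. Choose $m\Mod Q$ uniformly at random, and set
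\[
W_j:=\frac Q{\varphi(Q)}1_{(m+j,Q)=1},\qquad X_h:=\sum_{j=1}^h(W_j-1).
\]
Write $r(\xi)$ for the denominator of a rational number $\xi$, and $\mathcal F$ for the set of nonzero $\xi\in(-\frac12,\frac12]$ with $r(\xi)\mid Q$. Multiplying out
\[
W_j=\prod_{p\mid Q}\Bigg(1-\frac1{p-1}\sum_{b=1}^{p-1}e\left(\frac{b(m+j)}p\right)\Bigg)
\]
gives $X_h=\sum_{\xi\in\mathcal F}c_h(\xi)e(m\xi)$, and hence
\begin{equation}\label{eq:fourier}
\E X_h^k=\sum_{\substack{\xi_1,\dots,\xi_k\in\mathcal F\\\xi_1+\dots+\xi_k\in\Z}}\prod_{i=1}^kc_h(\xi_i),
\qquad\text{where}\quad c_h(\xi):=\frac{\mu(r(\xi))}{\varphi(r(\xi))}\sum_{j=1}^he(j\xi).
\end{equation}
Since we intend to dilate the fractions, we define majorants on $\mathbb Q$ and not on $\mathbb Q/\Z$. For real $h>0$, let
\[
f_h(\xi):=\frac{\min\{h,1/|\xi|\}}{\varphi(r(\xi))},\qquad g_h(\xi):=2^{\omega(r(\xi))}f_h(\xi)
\]
if $r(\xi)\mid Q$ and $0<|\xi|\leq y$, and let both vanish otherwise. They are even in $\xi$ and nondecreasing in $h$, and $|c_h|\leq f_h\leq g_h$ on $\mathcal F$. We denote by $f^{*k}$ the $k$-fold additive convolution on $\mathbb Q$, with $f^{*0}:=1_{\{0\}}$. We begin with a crude bound.

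\begin{lemma}\label{lem:crude}
For $k\geq2$, $h>0$ and $n\in\Z$, we have $g_h^{*k}(n)\lesssim h+h^{k/2}$.
\end{lemma}

\begin{proof}
Consider the solutions of $\xi_1+\dots+\xi_k=n$ with given denominators $r_i\mid Q$, and let $r:=[r_1,\dots,r_k]$. There are none unless each prime $p\mid r$ divides at least two of the $r_i$. In that case, any functions $G_i\geq0$ on $\mathbb Q/\Z$ satisfy
\begin{equation}\label{eq:MV}
\sum_{\substack{b_i\Mod{r_i}\\\sum_ib_i/r_i\in\Z}}\prod_{i=1}^kG_i(b_i/r_i)\leq\frac1r\prod_{i=1}^k\Bigg(r_i\sum_{b\Mod{r_i}}G_i(b/r_i)^2\Bigg)^{1/2}.
\end{equation}
Indeed, the left side is at most $r^{-1}\sum_{x\Mod r}\prod_i|F_i(x)|$, where $F_i(x):=\sum_bG_i(b/r_i)e(bx/r_i)$. Sum over the coordinates $x\Mod p$ one at a time. At least two factors involve each coordinate, so by Cauchy--Schwarz the sum of their product is at most the product of their $\ell^2$-norms in that coordinate. We are left with $r^{-1}\prod_i(\sum_{x\Mod{r_i}}|F_i(x)|^2)^{1/2}$, and Parseval's identity gives \eqref{eq:MV}.

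Let $u(\xi):=\min\{h,1/|\xi|\}$, and let $G(\alpha)$ be the maximum of $u(\xi)$ over nonzero $\xi\equiv\alpha\Mod1$. The sum of $u(\xi)$ over such $\xi$ with $|\xi|\leq y$ is $\ll G(\alpha)+\log y$. Also, since $\sum_{b\neq0}u(b/s)^2\leq s\int_{\mathbb R}u^2=4sh$, we have
\[
\sum_{b\Mod s}G(b/s)^2\leq s\min\{h^2,4h\}\qquad(s\geq1).
\]
Now group the solutions by their classes modulo $1$. As $\xi_k$ is determined by the other $\xi_i$, we may apply \eqref{eq:MV} with $G_k=G$ and $G_i=G+\log y$ for $i<k$. The given denominators therefore contribute
\[
\ll\min\{h,\sqrt h\}(\sqrt h+\log y)^{k-1}\,\frac1r\prod_{i=1}^k\frac{2^{\omega(r_i)}r_i}{\varphi(r_i)}
\lesssim(h+h^{k/2})\,\frac1r\prod_{i=1}^k4^{\omega(r_i)}.
\]
The sum of $r^{-1}\prod_i4^{\omega(r_i)}$ over all $r_i\mid Q$ is at most $\prod_{p\leq y}(1+5^k/p)\lesssim1$.
\end{proof}

Two consequences will be used. By evenness, and by \eqref{eq:fourier} for even moments, respectively, we have for every $k\geq1$
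\begin{align}
\sum_{\xi}g_h^{*k}(\xi)^2=g_h^{*2k}(0)&\lesssim h+h^k&&(h>0),\label{eq:l2}\\
\|X_h\|_k&\lesssim\sqrt h&&(h=1,2,\dots).\label{eq:Xcrude}
\end{align}

For the rest of the section, $H$ is an integer with $3\leq H\leq y\leq H^A$ for a fixed $A$, and
\[
v:=\E X_H^2,\qquad z:=\exp\sqrt{\log H}.
\]
Call $(\xi_1,\dots,\xi_k)\in\mathcal F^k$ \emph{irreducible} if its sum is an integer but no nonempty proper subsum is. Let $I_k$ be the sum of $\prod_if_H(\xi_i)$ over the irreducible $k$-tuples.

\begin{lemma}\label{lem:irred}
For $k\geq3$, we have $I_k\lesssim H^{k/2}z^{-1/3}$.
\end{lemma}

\begin{proof}
We may fix the integer $n=\xi_1+\dots+\xi_k$, since $|n|\leq k$. Write $r_i:=r(\xi_i)$, and note that $z\leq H$.

Suppose first that no $r_i$ has a prime factor above $z$. If every $r_i\leq\sqrt H$, then $f_H(\xi_i)=f_{\sqrt H}(\xi_i)$ for all $i$. If some $r_i>\sqrt H$, then $\omega(r_i)>\frac12\log z$, and so $2^{\omega(r_i)}>z^{1/3}$. By Lemma \ref{lem:crude}, these tuples contribute at most
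\[
f_{\sqrt H}^{*k}(n)+z^{-1/3}g_H^{*k}(n)\lesssim H^{k/2}z^{-1/3}.
\]

In every other tuple, after reordering, some prime $p>z$ divides $r_1,\dots,r_j$ and no other $r_i$, where $2\leq j\leq k$. Fix $j$. The number
\[
\theta:=\xi_1+\dots+\xi_j=n-\xi_{j+1}-\dots-\xi_k
\]
has denominator coprime to $p$. For $i\leq j$, the fraction $p\xi_i$ has denominator $r_i/p$, so that
\begin{equation}\label{eq:dilate}
f_H(\xi_i)=\frac p{p-1}f_{H/p}(p\xi_i)\leq2f_{H/p}(p\xi_i).
\end{equation}
If $\theta=0$, then $j=k$ by irreducibility. By \eqref{eq:dilate} and Lemma \ref{lem:crude}, such tuples contribute
\[
\ll\sum_{z<p\leq y}f_{H/p}^{*k}(0)\lesssim\sum_{z<p\leq y}\left(\frac Hp+\left(\frac Hp\right)^{k/2}\right)\lesssim H+H^{k/2}z^{-1/2}\ll H^{k/2}z^{-1/2}.
\]
If $\theta\neq0$, we restrict $p$ to one of $O(\log y)$ ranges $(P,2P]$ with $P\geq z$. By \eqref{eq:dilate}, this range contributes $\ll\Sigma$, where
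\[
\Sigma:=\sum_{P<p\leq2P}\ \sum_{\substack{\theta\neq0\\p\nmid r(\theta)}}f_H^{*(k-j)}(n-\theta)\,f_{H/P}^{*j}(p\theta).
\]
Let $R(\tau)$ count the pairs $(p,\theta)$ in this sum with $p\theta=\tau$. Each such $p$ divides the numerator of $\tau$, which is nonzero. If $\tau=\eta_1+\dots+\eta_j$ with all $\eta_i$ in the support of $f_{H/P}$, this numerator has absolute value at most $jy\prod_ir(\eta_i)$. Since $r(\eta_i)\leq y^{\omega(r(\eta_i))}$, it follows that
\[
R(\tau)\ll(\log y)\prod_{i=1}^j2^{\omega(r(\eta_i))},\qquad\text{and hence}\qquad R(\tau)f_{H/P}^{*j}(\tau)\lesssim g_{H/P}^{*j}(\tau).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:l2},
\begin{align*}
\Sigma^2&\ll P\sum_\theta f_H^{*(k-j)}(n-\theta)^2\sum_\tau R(\tau)f_{H/P}^{*j}(\tau)^2\\
&\lesssim PH^{k-j}\left(\frac HP+\left(\frac HP\right)^j\right)=H^k(H^{1-j}+P^{1-j})\ll\frac{H^k}z,
\end{align*}
as $j\geq2$. This completes the proof.
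\end{proof}

We deduce that $X_H$ has Gaussian moments. The saving is smaller than that of \cite[Theorem 1]{MS}, but an error $O(H^{k/2})$ is all that we shall need.

\begin{proposition}\label{prop:gauss}
For $k\geq0$, we have $\E X_H^k=\mu_kv^{k/2}+O(H^{k/2}z^{-1/4})$, and the error vanishes for $k\leq2$.
\end{proposition}

\begin{proof}
The cases $k\leq2$ are trivial. Every tuple in \eqref{eq:fourier} splits into irreducible blocks, each of length at least two. Since $I_2\lesssim H$ by Lemma \ref{lem:crude}, the tuples that cannot be split into pairs with integer sums contribute $\lesssim H^{k/2}z^{-1/3}$ by Lemma \ref{lem:irred}.

For each of the $\mu_k$ perfect matchings, the tuples paired by it contribute exactly $v^{k/2}$, where $v=\sum_{\xi\in\mathcal F}|c_H(\xi)|^2\lesssim H$. If such a tuple is also paired by another matching, then two of its pairs agree modulo $1$ up to sign. As $|c_H(\xi)|\leq r(\xi)/\varphi(r(\xi))\lesssim1$, the overcount is
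\[
\ll v^{k/2-2}\sum_{\xi\in\mathcal F}|c_H(\xi)|^4\lesssim H^{k/2-1}.
\]
Finally, every fixed power of $\log y$ is $\ll z^{1/12}$.
\end{proof}

It remains to evaluate the variance.

\begin{lemma}\label{lem:var}
We have
\begin{equation}\label{eq:var}
v=H\sum_{r\mid Q,\ r>H}\frac1{\varphi(r)}+O(H).
\end{equation}
In particular, if $Q=\prod_{p\leq y,\,p\nmid q}p$ and $w:=\rho Q/\varphi(Q)$, then
\[
\rho v=H\left(w-\log H+O((\log\log3q)^2)\right).
\]
\end{lemma}

\begin{proof}
If $H$ leaves the remainder $s$ on division by $d$, then orthogonality gives
\[
\Psi(d):=\sum_{b=1}^{d-1}\Bigg|\sum_{j=1}^He\left(\frac{jb}d\right)\Bigg|^2=s(d-s).
\]
Thus $\Psi(d)=Hd-H^2$ for $d>H$, and $\Psi(d)\leq d^2$ always. Considering $d>H$ and $d\leq H$ separately, we find that for every $t\geq1$
\[
\Psi(d)=Hd\,1_{dt>H}+O\left(t^{1/2}\min\{H^{1/2}d^{3/2},H^2\}\right).
\]
By M\"obius inversion, $v=\sum_{r\mid Q}\varphi(r)^{-2}\sum_{dt=r}\mu(t)\Psi(d)$. Since $\sum_{dt=r}\mu(t)d=\varphi(r)$, we obtain the main term of \eqref{eq:var}, with an error
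\[
\ll\sum_{t\geq1}\frac{t^{1/2}}{\varphi(t)^2}\sum_{d\geq1}\frac{\min\{H^{1/2}d^{3/2},H^2\}}{\varphi(d)^2}\ll H.
\]

For the second claim, put $B_q(x):=\sum_{r\leq x,\,(r,q)=1}\mu^2(r)/\varphi(r)$. As $y\geq H$, the sum in \eqref{eq:var} equals $Q/\varphi(Q)-B_q(H)$. Sorting the terms of $B_1(H)$ by $d=(r,q)$ gives
\[
\rho B_q(H)-B_1(H)=\sum_{d\mid q}\frac{\mu^2(d)}{\varphi(d)}\big(B_q(H)-B_q(H/d)\big).
\]
Each difference on the right lies between $0$ and $B_1(H)-B_1(H/d)\leq\log d+O(1)$. The right side is therefore $\ll\rho(1+\sum_{p\mid q}(\log p)/p)\ll(\log\log3q)^2$, and the lemma follows.
\end{proof}

\section{Singular series and a random model along progressions}\label{sec:model}

From now on $Q=\prod_{p\leq y,\,p\nmid q}p$, so that $\rho W_j$ takes only the values $0$ and $w=\rho Q/\varphi(Q)$. Let $J\subseteq\{0,\dots,H\}$ have $k$ elements, where $H\leq y$. By the Chinese remainder theorem, $\E\prod_{j\in J}\rho W_j$ is the singular series $\mathfrak S(qJ;q)$ with its product restricted to $p\leq y$. Each omitted prime has $\nu_p(qJ)=k$, so its factor is $1+O(p^{-2})$. Hence
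\begin{equation}\label{eq:sing}
\mathfrak S(qJ;q)=\left(1+O(1/y)\right)\E\prod_{j\in J}\rho W_j.
\end{equation}

In the rest of this section and in the next, we adopt the hypotheses of Theorem \ref{thm:gauss}, with $K\geq1$ since $K=0$ is trivial. Take
\[
T:=\frac N{\varphi(q)},\qquad H:=\left\lfloor\frac Nq\right\rfloor-1,\qquad y:=\sigma^{K+1}=(T\log q)^{(K+1)/2}.
\]
As $T\geq\log N$ and $\rho\ll\log\log N$, we have
\begin{equation}\label{eq:sizes}
\rho H=T\left(1+O\left(\frac{\log\log N}{\log N}\right)\right),\qquad 3\leq H\leq y\leq H^{2K+2},
\end{equation}
so Section \ref{sec:residues} applies. Moreover $T^{K+3}\leq N$, and so $T^{K+2}\leq q$. This gives $\log q\asymp\log N$ and $\log y\leq(\frac12+o(1))\log q$. Since $\sum_{p\mid q,\,p>y}1/p\ll(\log q)/y=o(1)$, Mertens' theorem and the inequality $e^\gamma<2$ yield
\begin{equation}\label{eq:w}
w=(e^\gamma+o(1))\log y\leq\log q.
\end{equation}

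Choose $a$ uniformly among the integers in $[1,q]$ coprime to $q$, independently of $m$. For $1\leq j\leq H$, put $\ell_j:=\log(a+jq)\in[\log q,\log N]$. Given $a$ and $m$, let $Z_1,\dots,Z_H$ be independent, with
\[
Z_j:=\begin{cases}\ell_j&\text{with probability }\rho W_j/\ell_j,\\0&\text{otherwise.}\end{cases}
\]
These probabilities are at most $1$ by \eqref{eq:w}. We regard $Z_j$ as a model for $\Lambda(a+jq)$, and compare
\[
S:=\frac1\sigma\sum_{j=1}^H(\Lambda(a+jq)-\rho)\qquad\text{with}\qquad\widetilde S:=\frac1\sigma\sum_{j=1}^H(Z_j-\rho).
\]

\begin{lemma}\label{lem:model}
Assume Conjecture \ref{conj}. For $0\leq k\leq K$, we have $\E S^k=\E\widetilde S^k+O(1/\log N)$.
\end{lemma}

\begin{proof}
Take a nonempty set $J\subseteq\{1,\dots,H\}$ and exponents $k_j\geq1$, $j\in J$, with sum $d\leq k$. Put $\Phi(a):=\prod_{j\in J}\ell_j^{k_j-1}$. By construction,
\[
\E\prod_{j\in J}Z_j^{k_j}=\E\Phi(a)\cdot\E\prod_{j\in J}\rho W_j,
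\]
which is at most $(\log N)^d$. On the other hand, $\prod_j\Lambda(a+jq)^{k_j}=\Phi(a)\prod_j\Lambda(a+jq)$, except for the $O(\sqrt N)$ values of $a$ for which some $a+jq$ with $j\in J$ is a proper prime power. Since $\Phi$ is nondecreasing, Conjecture \ref{conj} with $\mathcal D=qJ$ and partial summation over $a\leq q$ give
\[
\E\prod_{j\in J}\Lambda(a+jq)^{k_j}=\E\Phi(a)\cdot\mathfrak S(qJ;q)+O\left(TN^{-\delta}(\log N)^d\right).
\]
By \eqref{eq:sing}, the two expectations differ by $O((y^{-1}+TN^{-\delta})(\log N)^d)$.

Now $(\sigma S)^k$ and $(\sigma\widetilde S)^k$ expand in the same way into $(2H)^k$ terms, each a constant or $(-\rho)^{k-d}$ times such a monomial. As $\rho\leq\log N$ and $H\log N\ll\sigma^2$, we conclude that
\[
\E S^k-\E\widetilde S^k\ll\sigma^K(y^{-1}+TN^{-\delta})\leq\sigma^{-1}+T^{K/2+1}(\log N)^{K/2}N^{-\delta}.
\]
This suffices, because $\sigma\gg\log N$ and $T^{K/2+1}N^{-\delta}\leq N^{-\delta/(K+3)}$.
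\end{proof}

\section{Proof of Theorem \ref{thm:gauss}}\label{sec:gauss}

Let $\Delta:=\lambda^{-1/2}+(\log\log N)^2/\log N$, so that $\Delta\ll1$. We separate the sieve from the coin tosses by writing
\[
\widetilde S=X+Y,\qquad X:=\frac\rho\sigma X_H,\qquad Y:=\frac1\sigma\sum_{j=1}^H(Z_j-\rho W_j).
\]
Since $\rho^2H/\sigma^2\leq\rho/\log q\ll\Delta$, Proposition \ref{prop:gauss}, Lemma \ref{lem:var} and \eqref{eq:sizes} give, for every fixed $k$,
\begin{equation}\label{eq:X}
\E X^k=\mu_k\alpha^{k/2}+O(\Delta),\qquad\text{where}\quad\alpha:=\E X^2=\frac{w-\log H}{\log q}+O(\Delta)\ll1.
\end{equation}

Given $a$ and $m$, the summands of $Y$ are independent, have mean zero, and are bounded by $(\log N)/\sigma\ll\lambda^{-1/2}$. Their variances add up to
\[
V:=\frac\rho{\sigma^2}\sum_{j=1}^HW_j(\ell_j-w).
\]
Cumulants add over independent summands, so each conditional cumulant of $Y$ of fixed order at least three is $O(\lambda^{-1/2}V)$. Expressing moments through cumulants, we get
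\begin{equation}\label{eq:Y}
\E(Y^k\mid a,m)=\mu_kV^{k/2}+O\left(\lambda^{-1/2}(1+V)^k\right).
\end{equation}

Next we show that $V$ is nearly constant: for every fixed $k\geq1$,
\begin{equation}\label{eq:V}
\|V-\beta\|_k\ll\Delta,\qquad\text{where}\quad\beta:=\frac{\log N-w}{\log q}\ll1.
\end{equation}
Fix $a$. Since $jq\leq a+jq\leq N$, we have $\sum_j\ell_j=H\log N+O(H)$, and so by \eqref{eq:sizes}
\[
V=\beta+O(\Delta)+\frac\rho{\sigma^2}\sum_{j=1}^H(W_j-1)(\ell_j-w).
\]
The weights $\ell_j-w$ increase with $j$ and lie in $[0,\log N]$. By partial summation and \eqref{eq:Xcrude}, the last term has $k$-norm
\[
\ll\frac{\rho\log N}{\sigma^2}\max_{h\leq H}\|X_h\|_k\ll\frac{(\log H)^{O(1)}}{\sqrt H}.
\]
If $H>(\log N)^3$, this is $\ll1/\log N$. Otherwise it is $\ll\lambda^{-1/2}$, because $H\gg\lambda\log N/\log\log N$. This proves \eqref{eq:V}.

By \eqref{eq:X} and \eqref{eq:V}, all fixed moments of $X$ and $V$ are bounded. As $X$ depends only on $m$, it follows from \eqref{eq:X}--\eqref{eq:V} and H\"older's inequality that
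\begin{align*}
\E\widetilde S^k&=\sum_{l=0}^k\binom kl\mu_l\,\E\big(X^{k-l}V^{l/2}\big)+O(\Delta)\\
&=\sum_{l=0}^k\binom kl\mu_l\mu_{k-l}\,\alpha^{(k-l)/2}\beta^{l/2}+O(\Delta)=\mu_k(\alpha+\beta)^{k/2}+O(\Delta).
\end{align*}
The last equality expresses the fact that a sum of independent Gaussians is Gaussian. The parameter $w$ cancels from the total variance, leaving
\[
\alpha+\beta=\frac{\log(N/H)}{\log q}+O(\Delta)=1+O(\Delta).
\]
Lemma \ref{lem:model} now gives $\E S^k=\mu_k+O(\Delta)$ for all $k\leq K$.

Finally, $S$ accounts for every $n\leq N$ in the class of $a$, except for $a$ and possibly $a+(H+1)q$. These change the normalized sum by $O((\log N)/\sigma)=O(\lambda^{-1/2})$. One of $K-1$ and $K$ is even, so $\E|S|^{K-1}\ll1$, and therefore
\[
M_K(N;q)=\E S^K+O\left(\lambda^{-1/2}\big(1+\E|S|^{K-1}\big)\right)=\mu_K+O(\Delta).
\]
This proves the theorem.\qed

\section{Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}

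Keep $a$ and $T=N/\varphi(q)\asymp\log N$ as above, and put $\eta:=\log\log N/\log N$. Write $(x)_k:=x(x-1)\cdots(x-k+1)$. Since $x^k=\sum_j\stirling kj(x)_j$, it suffices to show that $\E(\pi(N;q,a))_k=\lambda^k+O(\eta)$ for each $k\geq1$.

This time take $y:=(\log N)^2$, so that $\rho\leq w\ll\log\log N$. Let $H$ be either $\lfloor N/q\rfloor-1$ or $\lfloor N/q\rfloor$, so that $H\leq y\leq H^3$, and set
\[
U:=\sum_{j=1}^H\rho W_j=\rho H+\rho X_H.
\]
We have $\E X_H=0$, while Proposition \ref{prop:gauss} and \eqref{eq:var} give $\E(\rho X_H)^l\ll(wT)^{l/2}$ for $l\geq2$. Hence $\E U^l=T^l(1+O(\eta))$ for each fixed $l$.

Let $\Pi_H$ be the number of primes among $a+q,\dots,a+Hq$. Each has logarithm $(1+O(\eta))\log N$. We apply Conjecture \ref{conj}, with $N$ replaced by a large constant multiple of itself, to each $k$-tuple of distinct shifts. Discarding proper prime powers, and using \eqref{eq:sing} and $\rho W_j\in\{0,w\}$, we obtain
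\[
\E(\Pi_H)_k=\frac{1+O(\eta)}{(\log N)^k}\,\E\prod_{i=0}^{k-1}(U-iw)+O(N^{-\delta/2})=\lambda^k+O(\eta).
\]

With $H=\lfloor N/q\rfloor$, we have $\Pi_{H-1}\leq\pi(N;q,a)\leq\Pi_H+1_{a\text{ prime}}$, and so
\[
(\Pi_{H-1})_k\leq(\pi(N;q,a))_k\leq(\Pi_H)_k+k\,1_{a\text{ prime}}(\Pi_H)_{k-1}.
\]
The last term involves the shift $0$, which Conjecture \ref{conj} does not cover, so we use Brun's upper bound sieve \cite[Theorem 2.2]{HR}. Uniformly for sets $\mathcal D$ of $k$ nonnegative multiples of $q$, it shows that the number of $n\leq q$ with $n+d$ prime for all $d\in\mathcal D$ is $\ll\mathfrak S(\mathcal D;q)\varphi(q)(\log q)^{-k}+\sqrt q$. Together with \eqref{eq:sing}, this gives
\[
\E\big(1_{a\text{ prime}}(\Pi_H)_{k-1}\big)\ll\frac{\E(\rho W_0U^{k-1})}{(\log N)^k}+N^{-1/3}\ll\frac{wT^{k-1}}{(\log N)^k}\ll\eta,
\]
and the theorem follows.\qed

\end{document}
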